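\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\F{\mathcal F}
\renewcommand\H{\mathcal H}
\newcommand\K{\mathcal K}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\PP{\mathcal P}
\newcommand\osr{\mathcal R}
\newcommand\oss{\mathcal S}
\newcommand\ost{\mathcal T}
\newcommand\omin{\otimes_{\rm min}}
\newcommand\omax{\otimes_{\rm max}}
\newcommand\oc{\otimes_{\rm c}}
\newcommand\cstar{{\rm C}^*}
\newcommand\cstare{{\rm C}_{\rm e}^*}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Operator Systems with the DCEP]{Finite-Dimensional Operator Systems with the Double Commutant Expectation Property}
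\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L07, 46L06, 47L05, 20F65}

\begin{abstract}
D.~Farenick observed that, for the operator system of Toeplitz matrices, the double commutant expectation property (DCEP) is equivalent to C$^*$-nuclearity. The known reason for this equivalence is exactness. It is shown here that the equivalence holds for every finite-dimensional hyperrigid operator system, exact or not, and hence for every operator system spanned by finitely many unitaries.

The same argument gives two characterisations of nuclearity. A unital C$^*$-algebra is nuclear if and only if its identity map approximately factors through finite-dimensional operator systems with the DCEP, and if and only if it is QWEP and satisfies an approximate form of the extension theorem for positive block Toeplitz matrices. No lifting property is assumed. The proof transfers a non-injective representation to the von Neumann algebra of a random group, which resembles a tree closely enough to permit the transfer and is rigid enough to detect a non-QWEP algebra.
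\end{abstract}

\maketitle

\section{Introduction}

Nuclearity and the weak expectation property (WEP) are two of the basic tensorial properties of C$^*$-algebras, and the second is much weaker than the first. Their counterparts for operator systems are C$^*$-nuclearity and the double commutant expectation property. This paper asks whether the gap between them persists in finite dimensions.

An operator system $\oss$ is \emph{C$^*$-nuclear} if $\oss\omin\B=\oss\omax\B$ for all unital C$^*$-algebras $\B$. It has the \emph{double commutant expectation property} (DCEP) if, whenever $\oss$ is realised as an operator subsystem of $\B(\H)$, some unital completely positive (ucp) map $\B(\H)\to\oss''$ fixes $\oss$ pointwise. An operator system is C$^*$-nuclear precisely when it is exact and has the DCEP \cite{kavruk,kptt2}.

The starting point is Farenick's study \cite{farenick} of the operator system $C(S^1)^{(n)}$ of $n\times n$ Toeplitz matrices. He shows that this system is hyperrigid, and he ends by noting that, for this system, the DCEP and C$^*$-nuclearity are equivalent. He also points out how hard it is to compare the minimal and commuting tensor products, $\omin$ and $\oc$, in low dimensions. The standard example is the five-dimensional operator system $\oss_2$ spanned in $\cstar(\mathbb F_2)$ by the identity, the two generators, and their inverses.

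A representation $\pi$ of $\cstar(\oss)$ has the \emph{unique extension property} if $\pi$ is the only ucp extension of $\pi_{\vert\oss}$. We call $\oss$ \emph{hyperrigid} if every representation of its C$^*$-envelope $\cstare(\oss)$ has this property \cite{arveson2}. An operator system spanned by unitaries is hyperrigid, so every finitely generated unital C$^*$-algebra is the C$^*$-envelope of a finite-dimensional hyperrigid system. Even in dimension three, such systems may fail both exactness and the lifting property \cite{harris}. Our main result is that Farenick's equivalence holds for all of them.

\begin{theorem}\label{main}
The following statements are equivalent for a finite-dimensional hyperrigid operator system $\oss$:
\begin{enumerate}
\item $\oss$ has the DCEP;
\item $\oss\omin\oss_2=\oss\oc\oss_2$;
\item $\oss\omin\ost=\oss\oc\ost$ for every operator system $\ost$;
\item $\oss$ is C$^*$-nuclear.
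\end{enumerate}
If they hold, then $\cstare(\oss)$ is nuclear.
\end{theorem}

For $\oss=\oss_2$, Theorem \ref{main} says that Kirchberg's conjecture is false \cite{kavruk}. The negative solution of the Connes embedding problem \cite{mip} is therefore a necessary ingredient, and it is used here as a black box. The DCEP was previously known to fail for certain other universal systems with the lifting property, such as noncommutative cubes and prisms \cite{fmms}.

The method also applies to C$^*$-algebras. A ucp map from the trigonometric polynomials of degree less than $n$ into a von Neumann algebra $\N$ amounts to a positive block Toeplitz matrix over $\N$ with unit diagonal \cite{cvs,farenick}. By the operator form of the Carath\'eodory--Toeplitz theorem, such a map extends to a ucp map $C(S^1)\to\N$. The next definition keeps an approximate version of this fact.

\begin{definition}
An inclusion $\oss\subseteq\A$ of an operator system in a unital C$^*$-algebra has the \emph{finite extension property} if, for every finite-dimensional operator subsystem $\osr\subseteq\oss$ and every $\eps>0$, there is a finite-dimensional operator system $\ost$ with $\osr\subseteq\ost\subseteq\oss$ such that the following holds. For every von Neumann algebra $\N$ and every ucp map $\phi:\ost\to\N$, there is a ucp map $\Phi:\A\to\N$ with $\|(\Phi-\phi)_{\vert\osr}\|\le\eps$. We say that $\A$ has this property if the inclusion $\A\subseteq\A$ has it.
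\end{definition}

A C$^*$-algebra is \emph{QWEP} if it is a quotient of a C$^*$-algebra with the WEP.

\begin{theorem}\label{algebras}
The following statements are equivalent for a unital C$^*$-algebra $\A$:
\begin{enumerate}
\item $\A$ is nuclear;
\item the identity map of $\A$ is a point-norm limit of compositions $\A\to\oss_\lambda\to\A$ of ucp maps, where each $\oss_\lambda$ is a finite-dimensional operator system with the DCEP;
\item $\A$ is QWEP and has the finite extension property.
\end{enumerate}
\end{theorem}

The systems $\oss_\lambda$ need not be hyperrigid. The closest earlier result is the recent theorem \cite{vnday} that a separable C$^*$-algebra with the lifting property and the WEP is nuclear; see also \cite{llp} for exact algebras with the local lifting property. The lifting property implies the finite extension property (Proposition \ref{lp}), so Theorem \ref{algebras} contains the unital case of that theorem.

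Both of the theorems above are derived from the following one.

\begin{theorem}\label{injectivity}
Suppose that $\A$ is QWEP and that $\oss\subseteq\A$ has the finite extension property. Then every representation of $\cstar(\oss)$ with the unique extension property generates an injective von Neumann algebra. In particular, this conclusion holds for every finite-dimensional operator system with the DCEP.
\end{theorem}

The proof begins by using a non-injective representation to imitate the generators of a free group. This step is modelled on the measurable solution of von Neumann's problem by Gaboriau and Lyons \cite{gl}, and a closely related compression argument, based on finite quotients of a wreath product, appears in \cite{vnday}. With a lifting property one could then pass from the regular representation of the free group to an arbitrary one. Without it, only representations that are very close to the regular one are available. The new point is that some of these are rigid enough for the purpose. They come from random groups, and are constructed in \S\ref{S:groups}. Theorem \ref{injectivity} is proved in \S\ref{S:proof}, and its consequences are drawn in \S\ref{S:app}.

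I have not been able to remove hyperrigidity from Theorem \ref{main}; the obstacle is described in \S\ref{S:end}.

\section{Preliminaries}

\subsection{Terminology}

All C$^*$-algebras and representations are unital. Matrix units are denoted by $e_{ij}$, and $\overline u$ is the operator induced by $u$ on the conjugate Hilbert space. A \emph{tracial} von Neumann algebra comes with a faithful normal tracial state $\tau$, the norm $\|y\|_2=\tau(y^*y)^{1/2}$, and the trace vector $\hat1$ in its $L^2$-space.

The free group $\mathbb F_m$ has generators $t_1,\dots,t_m$ and word length $|t|$. It has at most $(2m)^l$ elements of length $l$.

We use the standard form $L^2(\M)$ of a von Neumann algebra $\M$ \cite{haagerup1}. Each normal state $\omega$ is represented by a unique vector $\xi_\omega$ in the positive cone, and
\begin{equation}\label{e:ps}
\|\xi_\omega-\xi_{\omega'}\|^2\le\|\omega-\omega'\|.
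\end{equation}
Standard facts about nuclearity and injectivity can be found in \cite{bo}. The facts needed about the QWEP are as follows.

\begin{theorem}\label{lit}
\begin{enumerate}
\item Nuclear C$^*$-algebras and the algebras $\B(\H)$ are QWEP, and the QWEP passes to matrix algebras and to $\ell^\infty$-products.
\item A von Neumann algebra $\PP$ is QWEP if some ucp map from a QWEP algebra into $\PP$ carries the unit ball onto a weak*-dense subset of the unit ball.
\item Some tracial von Neumann algebra generated by finitely many unitaries is not QWEP.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two assertions are due to Kirchberg \cite{kirchberg}; see also \cite[\S\S4--5]{ozawa}. He also showed that a separable tracial von Neumann algebra is QWEP if and only if it is Connes embeddable. Embeddability is determined by finitely generated subalgebras, so the third assertion follows from \cite{mip}, or from \cite{alt}.
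\end{proof}

\subsection{Operator systems}

\begin{lemma}\label{dcep}
If $\oss$ has the DCEP and $\oss\subseteq\A$, then every ucp map $\phi$ from $\oss$ into a von Neumann algebra $\N$ has a ucp extension $\A\to\N$.
\end{lemma}

\begin{proof}
Assume $\A\subseteq\B(\H)$ and $\N\subseteq\B(\K)$, and put $\kappa(x)=x\oplus\phi(x)$. This is a complete order embedding, and $\kappa(\oss)''\subseteq\B(\H)\oplus\N$. Extend $\kappa$ to $\A$ by Arveson's theorem, apply the map provided by the DCEP, and take the second summand.
\end{proof}

\begin{lemma}\label{perturb}
Let $x_1,\dots,x_d$ be a selfadjoint basis of an operator system $\ost$. There are a state $\vartheta$ on $\ost$ and $c>0$ such that $\vartheta(\cdot)1+\theta$ is completely positive for every $*$-preserving linear map $\theta:\ost\to\B(\K)$ with $\max_i\|\theta(x_i)\|\le c$.
\end{lemma}

\begin{proof}
Let $\delta_1,\dots,\delta_d$ be the dual basis and $\vartheta$ a faithful state. Choose $\kappa>0$ such that the functionals $\kappa\vartheta\pm\delta_i$ are positive, and let $c=1/(\kappa d)$. Then
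\[
\vartheta(\cdot)1+\theta=\frac12\sum_{i=1}^d\sum_\pm(\kappa\vartheta\pm\delta_i)(\cdot)\,\bigl(c1\pm\theta(x_i)\bigr),
\]
and every summand is completely positive.
\end{proof}

\subsection{Non-injective von Neumann algebras}

\begin{lemma}\label{gap}
Let $\M$ be a non-injective von Neumann algebra and let $\delta,\eps>0$. There are a normal representation of $\M$ on a Hilbert space $\H$, a unit vector $\xi\in\H$, contractions $a_1,\dots,a_r\in\M$, and unitaries $u_1,\dots,u_r$ on $\H$ that commute with $\M$, such that
\begin{equation}\label{e:gap}
\Bigl\|\frac1r\sum_{i=1}^ru_i\otimes\overline{u_i}\Bigr\|\le\delta
\quad\mbox{and}\quad
\re\langle a_i\xi,u_i\xi\rangle>1-\eps\ \mbox{ for all }i.
\end{equation}
\end{lemma}

\begin{proof}
Passing to a direct summand, assume that $\M$ is finite or properly infinite. There is then a conditional expectation, not necessarily normal, from $\M$ onto a non-injective semifinite subalgebra $\M_0$. In the finite case take $\M_0=\M$. In the properly infinite case, $\M\cong\M_0\rtimes\mathbb R$ with $\M_0$ semifinite \cite{takesaki}. Here $\M_0$ is not injective, because crossed products by $\mathbb R$ preserve injectivity, and the expectation is obtained by averaging the dual action with an invariant mean.

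Some finite corner of $\M_0$ is not injective. By \cite[Lemma 2.2]{haagerup2}, there are a nonzero finite projection $z\in\M_0$ and unitaries $a_1,\dots,a_r$ of $z\M_0z$ such that $\|\frac1r\sum_ia_i\otimes\overline{a_i}\|<1$. After replacing this family by the family of all its products of a fixed large length, the norm is at most $\delta$.

A tracial state of $z\M_0z$, composed with the expectation, is a state of $z\M z$ invariant under every $\mathrm{Ad}\,a_i$. Approximating it weak* by normal states and taking convex combinations, we obtain a normal state $\omega$ of $z\M z$ with $\|\omega-\omega\circ\mathrm{Ad}\,a_i\|<\eps$ for all $i$. By (\ref{e:ps}), the vector $\xi=\xi_\omega\in zL^2(\M)z$ satisfies $\|a_i\xi-\xi a_i\|^2<\eps$. Let $\H=L^2(\M)z$, and let $u_i$ be right multiplication by $a_i$.
\end{proof}

\subsection{Couplings}

Let $\D$ be a C$^*$-algebra and $\N$ a tracial von Neumann algebra. A \emph{$(\D,\N)$-coupling} is a Hilbert space $\K$ with a left action of $\D$, a commuting normal right action of $\N$, and a vector $\zeta$ such that $\langle\zeta y,\zeta\rangle=\tau(y)$ for $y\in\N$. The \emph{defect} of a unitary $v\in\N$ is
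\[
\dft(v)=\inf\{\|b\zeta-\zeta v\|\,:\,b\in\D,\ \|b\|\le1\}.
\]
Because the two actions commute, $\dft(vv')\le\dft(v)+\dft(v')$. Compression to $\overline{\zeta\N}\cong L^2(\N)$ gives a ucp map $\Theta:\D\to\N$ such that
\begin{equation}\label{e:theta}
\|\Theta(b)-v\|_2\le\|b\zeta-\zeta v\|.
\end{equation}

The next lemma is a form of Uhlmann's theorem on transition probabilities \cite{uhlmann}.

\begin{lemma}\label{fidelity}
For every coupling there are a unitary representation $\sigma$ of the unitary group of $\N$ and a unit vector $\chi$ such that
\[
\dft(v)\le\|\sigma(v)\chi-\chi\|\le2\sqrt{\dft(v)}
\]
for all unitaries $v\in\N$.
\end{lemma}

\begin{proof}
Let $\M$ be the commutant of $\D$ on $\K$, and let $r_v\in\M$ be right multiplication by $v^*$. Define $\sigma$ on $L^2(\M)$ by $\sigma(v)\eta=r_v\eta r_v^*$. Write $\omega_\eta$ for the restriction to $\M$ of the vector functional of $\eta\in\K$. If $\chi$ is the positive vector that represents $\omega_\zeta$, then $\chi'=\sigma(v^*)\chi$ is the one that represents $\omega_{\zeta v}$. Note that $\|\chi-\chi'\|=\|\sigma(v)\chi-\chi\|$.

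Let $b\in\D$ be a contraction and $\alpha=\|b\zeta-\zeta v\|$. Since $\omega_{b\zeta}\le\omega_\zeta$, we have $\|\omega_\zeta-\omega_{b\zeta}\|=1-\|b\zeta\|^2\le2\alpha$. Also $\|\omega_{b\zeta}-\omega_{\zeta v}\|\le2\alpha$. The second inequality now follows from (\ref{e:ps}).

There are $\M$-linear partial isometries $W_1,W_2:\K\to L^2(\M)$ with $W_1\zeta=\chi$ and $W_2(\zeta v)=\chi'$. The contraction $b=W_2^*W_1$ lies in $\M'$ and satisfies $\langle b\zeta,\zeta v\rangle=\langle\chi,\chi'\rangle$. Hence $\|b\zeta-\zeta v\|\le\|\chi-\chi'\|$, and the Kaplansky density theorem gives the first inequality.
\end{proof}

\section{Rigid Groups that Resemble Trees}\label{S:groups}

Let $G$ be a quotient of $\mathbb F_m$, with quotient map $t\mapsto\bar t$ and generators $g_j=\bar t_j$. Its Cayley graph has edges from $g$ to $gg_j$, and $d$ denotes the graph metric.

\begin{definition}
The group $G$ is \emph{$\eta$-arboreal} if there is an integer $K\ge1/\eta$ such that:
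\begin{enumerate}
\item the quotient map is injective on $\{t:|t|\le2K\}$;
\item there are nonnegative unit vectors $f_g\in\ell^2(G)$, with $f_g$ supported in the ball of radius $K$ about $g$, such that $\|f_g-f_{gg_j}\|\le\eta$ for all $g$ and $j$.
\end{enumerate}
\end{definition}

Thus, $G$ exhibits Yu's property A at a scale on which it cannot be told apart from $\mathbb F_m$. The aim of this section is to combine this with a uniform form of rigidity.

\begin{theorem}\label{groups}
Let $q$ be sufficiently large and let $m=3q$. For every $\eta>0$ there is an $\eta$-arboreal quotient $G$ of $\mathbb F_m$ such that
\begin{equation}\label{e:rigid}
\max_{j\le m}\|\sigma(g_j)\chi-\chi\|\le8\max_{j\le q}\|\sigma(g_j)\chi-\chi\|+\eta
\end{equation}
for every unitary representation $\sigma$ of $G$ and every unit vector $\chi$.
\end{theorem}

\subsection{Random groups}

Let $L=3l$, with $l$ even. Let $G$ be the quotient of $\mathbb F_m$ by $\lfloor(2m-1)^{0.45L}\rfloor$ independent, uniformly distributed, cyclically reduced words of length $L$. This is Gromov's model at density $0.45$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability tends to $1$ as $L\to\infty$. We use three known results.

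\begin{enumerate}
\item[(R1)] W.o.p., every closed path of length $\ell$ in the Cayley graph bounds a disc diagram with at most $20\ell/L$ faces \cite[Theorem 2]{ollivier}, \cite[Theorem 2.2]{mp}. In particular, there is no cycle shorter than $L/20$.
\item[(R2)] There is a constant $C_0$ such that, w.o.p., all geodesic triangles are $C_0L$-thin \cite{ollivier}.
\item[(R3)] Fix $F_0$ and $F_1$. W.o.p., every subcomplex of the Cayley complex that is obtained from $F\le F_0$ two-cells, by gluing along at most $F_1$ subpaths of their boundaries, has at least $0.54FL$ edges. This is Odrzyg\'o\'zd\'z's inequality; see \cite[Proposition 2.8]{mp}.
\end{enumerate}

The bound on the number of gluings in (R3) is automatic. Indeed, cut the boundary of each two-cell into $60$ segments of length at most $L/50$. By (R1), each segment is embedded and the union of two segments contains no cycle. Hence two segments meet in at most one subpath, and $F_1=(60F_0)^2$ suffices.

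\subsection{Geodesics}

Call $|g|=d(e,g)$ the \emph{height} of $g$. As $L$ is even, every edge joins consecutive heights. Fix a spanning tree in which every path from $e$ is geodesic. For $0\le s\le|y|$, let $y[s]$ be the vertex of height $s$ on the tree path from $e$ to $y$, and put $y[s]=e$ for $s<0$.

The next lemma bounds the number of geodesics that can run side by side. Related bounds, also obtained from non-planar isoperimetric inequalities, appear at lower densities in \cite{gm,tsai}.

\begin{lemma}\label{strands}
There is an integer $J$ with the following property. For each fixed $n$, w.o.p., the set $\{y[s]:d(x,y)\le n\}$ has at most $J$ elements whenever $x\in G$ and $s\le|x|-n$.
\end{lemma}

\begin{proof}
Put $C=2C_0+1$, $D=\lceil52C\rceil$, and $J=2601D$. It is enough to treat the case $s=H:=|x|-n>0$. Suppose that the set contains distinct points $z_0,\dots,z_J$. Each $z_i$ is joined to $x$ by a path $\alpha_i$ of length at most $3n$ that stays at heights at least $H$.

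Let $H'=\max(H-DL,0)$, let $\gamma_i$ be the tree path from $z_i[H']$ to $z_i$, and let $U$ be the set of all edges of $\gamma_0,\dots,\gamma_J$. If $z_i[H-h]=z_{i'}[H-h]$ with $i\ne i'$, then there is a cycle of length at most $2h+6n$. For large $L$, (R1) therefore gives
\begin{equation}\label{e:U}
|U|\ge JL/50.
\end{equation}

By (R2), $d(z_i[H'],z_0[H'])\le2(C_0L+6n)\le CL$ for large $L$. Join $z_0[H']$ to each of the other distinct points among the $z_i[H']$ by one path of length at most $CL$. There are at most $|U|/(DL)$ such connecting paths. Indeed, there are none if $H'=0$, and otherwise the paths $\gamma_i$ with different initial points are disjoint and have length $DL$. Let $Z$ be the set of edges of $\gamma_0$, of the $\alpha_i$, and of the connecting paths. Then
\begin{equation}\label{e:Z}
|Z|\le DL+6nJ+C|U|/D.
\end{equation}

For $1\le i\le J$, the paths $\gamma_0,\alpha_0,\alpha_i,\gamma_i$ and at most one connecting path form a loop $\lambda_i$ of length at most $(2D+C+1)L$. By (R1), $\lambda_i$ is the boundary modulo $2$ of a set $c_i$ of at most $20(2D+C+1)$ two-cells. Let $X$ be the union of all these cells, and suppose that it has $F$ two-cells and $E$ edges. The number $F$ is bounded independently of $L$, so $E\ge0.54FL$ by (R3).

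We claim that
\begin{equation}\label{e:E}
E\le FL/2+|Z|.
\end{equation}
The boundary of a two-cell crosses between two given consecutive heights an even number of times. For each cell of $X$ and each such level, pair off these crossings arbitrarily. Form a multigraph $\Lambda$ whose nodes are the edges of $X$, with one arc for each pair. It has $E$ nodes, $FL/2$ arcs, and no isolated nodes, and each of its components lies at a single level. The difference $E-FL/2$ is at most the number of components that are trees.

Consider such a component. For some $i$, its arcs that come from cells of $c_i$ form a nonempty forest. This forest has two leaves, and they are distinct edges of $\lambda_i$ at the same level, because $\partial c_i=\lambda_i$ modulo $2$. At most one of them lies on $\gamma_i$, so one of them lies in $Z$. Thus every tree component contains an element of $Z$, which proves (\ref{e:E}).

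It follows that $FL\le25|Z|$. An edge in $U\setminus Z$ occurs exactly once in some $\lambda_i$, and so belongs to $X$. Hence $|U|\le FL+|Z|\le26|Z|$. By (\ref{e:Z}) and the choice of $D$, we obtain $|U|\le52DL+312nJ$. Since $J/50>52D$, this contradicts (\ref{e:U}) for large $L$.
\end{proof}

\begin{lemma}\label{arboreal}
For every $\eta>0$, the group $G$ is $\eta$-arboreal w.o.p.
\end{lemma}

\begin{proof}
We follow the usual proof that hyperbolic groups have property A \cite[\S5.3]{bo}. Fix $n\ge\max(1/\eta,12J/\eta^2)$ and let $K=4n$. The first condition in the definition follows from (R1). For $x\in G$ and $0\le k\le n$, let
\[
A(x,k)=\{(y[s],s)\,:\,d(x,y)\le k,\ |y|-3n\le s<|y|-2n\}\subseteq G\times\mathbb Z.
\]
Only values of $s$ with $|x|-4n\le s<|x|-n$ occur, so $n\le|A(x,k)|\le3Jn$ by Lemma \ref{strands}. Put $\mu_x=\sum_{k<n}1_{A(x,k)}$, so that $\|\mu_x\|_1\ge n^2$.

If $x$ and $x'$ are adjacent, then $A(x,k)\subseteq A(x',k+1)$, and hence $\mu_x\le\mu_{x'}+1_{A(x',n)}$. By symmetry, $\|\mu_x-\mu_{x'}\|_1\le6Jn$. Normalise $\mu_x$ to be a probability measure, project it to $G$, and let $f_x$ be the pointwise square root. Then $f_x$ is supported within distance $4n$ of $x$, and $\|f_x-f_{x'}\|^2\le12J/n\le\eta^2$.
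\end{proof}

\subsection{Rigidity}

The following argument is a quantitative variant of \.Zuk's proof that random groups of density above $1/3$ have property (T) \cite{kk,zuk}.

\begin{proof}[Proof of Theorem \ref{groups}]
Take $q$ so large that $2q-1\ge4^{10}$ and $(6q-1)^{0.55}\le(2q-1)^{0.56}$. By Lemma \ref{arboreal}, it suffices to show that (\ref{e:rigid}) holds w.o.p.

Divide the generators, in order, into three alphabets of $q$ letters each. Let $W_i$ be the set of reduced words of length $l$ in the $i$-th alphabet, and let $R=|W_i|\ge(2q-1)^l$. The number of relators that lie in a given set $W$ of cyclically reduced words of length $L$ is binomial, with mean at least $\frac14|W|(2q-1)^{-0.56L}$. So, w.o.p., the following two statements hold.
\begin{enumerate}
\item[(a)] For each $j>q$, some relator has the form $t_jw$, where $w$ is a word in the first alphabet.
\item[(b)] The number $\nu$ of relators of the form $w_1w_2w_3$, with $w_i\in W_i$, is at least $R^{1.3}$.
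\end{enumerate}

Given $\nu$, the triples $(w_1,w_2,w_3)$ in (b) are independent and uniform. For $i\ne j$, let $B_{ij}$ be the $R\times R$ matrix $\frac1\nu\sum e_{w_i,w_j}$ minus its expectation, whose entries all equal $R^{-2}$. The matrix Bernstein inequality \cite[Theorem 1.6]{tropp}, with norm bound $2$ and variance at most $\nu/R$, gives
\[
\mathbb P\bigl(\|B_{ij}\|>R^{-1.1}\bigr)\le2R\exp(-\nu R^{-1.2}/4).
\]
Thus, w.o.p., $\|B_{ij}\|\le R^{-1.1}$ for all $i\neq j$. In that case, for any families of contractions $(X_w)$ and $(X'_{w'})$,
\begin{equation}\label{e:mix}
\Bigl\|\sum_{w,w'}B_{ij}(w,w')X_wX'_{w'}\Bigr\|\le R\|B_{ij}\|\le R^{-0.1}\le4^{-l}.
\end{equation}

Let $\sigma$ be a unitary representation of $G$, and consider the selfadjoint contractions $T_i=\frac1R\sum_{w\in W_i}\sigma(\bar w)$. Average the identity $\sigma(\bar w_1)\sigma(\bar w_2)=\sigma(\bar w_3)^*$ over the relators in (b). By (\ref{e:mix}), the two averages are within $4^{-l}$ of $T_1T_2$ and of $T_3$, respectively. Cyclic permutations and adjoints give
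\[
\|T_iT_j-T_k\|\le2\cdot4^{-l}\quad\mbox{whenever }\{i,j,k\}=\{1,2,3\}.
\]
Comparing successive terms of the list $T_1^3$, $T_1^2T_2T_3$, $T_1T_3^2$, $T_2T_3$, $T_1$, we find that
\begin{equation}\label{e:cube}
\|T_1^3-T_1\|\le8\cdot4^{-l}.
\end{equation}

Let $M=\frac1{2q}\sum_{j\le q}(\sigma(g_j)+\sigma(g_j)^*)$. Then $T_1=P_l(M)$, where $P_0=1$, $P_1(x)=x$, and
\[
(2q-1)P_{k+1}(x)=2qxP_k(x)-P_{k-1}(x).
\]
For $x\in[3/4,1]$, induction shows that $1/2\le P_{k+1}(x)/P_k(x)\le x$, and so $2^{-l}\le P_l(x)\le x$. If such an $x$ lies in the spectrum of $M$, then (\ref{e:cube}) yields
\[
2^{-l}(1-x)\le P_l(x)-P_l(x)^3\le8\cdot4^{-l},
\]
that is, $1-x\le8\cdot2^{-l}$.

Let $\chi$ be a unit vector and $\chi'=1_{[3/4,1]}(M)\chi$. Then
\[
\|\chi-\chi'\|\le4\|(1-M)\chi\|\le4\max_{j\le q}\|\sigma(g_j)\chi-\chi\|,
\]
whereas
\[
\sum_{j\le q}\|\sigma(g_j)\chi'-\chi'\|^2=2q\langle(1-M)\chi',\chi'\rangle\le16q\,2^{-l}.
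\]
By (a), each of $g_1,\dots,g_m$ is a word of length at most $L$ in $g_1,\dots,g_q$, and so moves $\chi'$ by at most $4L\sqrt q\,2^{-l/2}$. This is less than $\eta$ for large $L$, and (\ref{e:rigid}) follows.
\end{proof}

\section{The Injectivity Theorem}\label{S:proof}

For a group $G$, let $\rho(h)=\sum_{g}e_{g,gh}$ be the right regular representation on $\ell^2(G)$. The algebra $\rho(G)''$ is given its canonical trace.

\begin{proposition}\label{transfer}
Suppose that $\oss\subseteq\A$ has the finite extension property and that some representation of $\cstar(\oss)$ with the unique extension property generates a non-injective von Neumann algebra. For every $m$ and every $\eps\in(0,1/2)$, there is $\eta>0$ for which the following holds.

Let $G$ be an $\eta$-arboreal quotient of $\mathbb F_m$, and let $t\mapsto w_t$ be a homomorphism from $\mathbb F_m$ to the unitary group of a tracial von Neumann algebra $\PP$. Put $\N=\rho(G)''\,\overline\otimes\,\PP$ and $v_t=\rho(\bar t)\otimes w_t$. Then, for some $n$, there is an $(M_n(\A),\N)$-coupling in which $\dft(v_{t_j})\le4\sqrt\eps$ for all $j\le m$.
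\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $\eta$.}
Apply Lemma \ref{gap} with $\delta=(4m)^{-3}$, and let $\pi$ be the resulting representation of $\cstar(\oss)$ on $\H$. It has the unique extension property, because this property passes to multiples and to subrepresentations \cite{arveson2}. By the Kaplansky density theorem, there are contractions $a_i\in\cstar(\oss)$ with $\re\langle\pi(a_i)\xi,u_i\xi\rangle>1-\eps$.

There exist a finite-dimensional operator system $\osr\subseteq\oss$, a finite-dimensional subspace $\F\subseteq\H$ containing $\xi,u_1\xi,\dots,u_r\xi$, and $\gamma\in(0,\eps/2)$, with the following property. If $V:\F\to\H$ is the inclusion and $\Psi:\cstar(\oss)\to\B(\F)$ is a ucp map with $\|\Psi(x)-V^*\pi(x)V\|\le5\gamma\|x\|$ for $x\in\osr$, then
\begin{equation}\label{e:force}
\re\langle\Psi(a_i)\xi,u_i\xi\rangle>1-\eps\quad\mbox{for all }i.
\end{equation}
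Otherwise, let $\osr$ and $\F$ increase and let $\gamma\to0$. The maps $V\Psi(\cdot)V^*$ obtained from counterexamples have a point-weak* cluster point. It is a ucp extension of $\pi_{\vert\oss}$ that violates (\ref{e:force}), which is impossible.

Let $\ost$ be given by the finite extension property for $\osr$ and $\gamma$. Fix a basis $x_1,\dots,x_d$ of $\ost$ consisting of selfadjoint contractions, and let $\vartheta$ and $c$ be as in Lemma \ref{perturb}. Choose $k\ge1$, and then $\eta\le1/k$, such that
\begin{equation}\label{e:choices}
d(\dim\F)^2\,2^{-k}\le\eps
\quad\mbox{and}\quad
2^{-k}+\eta\sum_{|t|\le k}|t|\le c\gamma.
\end{equation}
Now let $G$ be $\eta$-arboreal, with associated integer $K\ge k$ and vectors $f_g$.

\emph{Step 2: a random cocycle.}
Because $\mathbb F_m$ is residually finite, it has a finite quotient $Y$ into which $\{t:|t|\le2K\}$ injects. Let $\mathbb F_m$ act on $Y$ from the right. Choose labels $i(y,j)\in\{1,\dots,r\}$, for $y\in Y$ and $j\le m$, independently and uniformly. Define unitaries $u(y,t)$ by
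\[
u(y,t_j)=u_{i(y,j)},\qquad u(y,st)=u(y,s)\,u(ys,t).
\]
If $|t|\le2K$, then the path from $y$ that spells $t$ repeats no edge. Hence $u(y,t)$ is a product of $|t|$ independent factors, and (\ref{e:gap}) gives
\[
\bigl\|\mathbb E\,u(y,t)\otimes\overline{u(y,t)}\bigr\|\le\delta^{|t|}.
\]
So $\mathbb E|\langle u(y,t)f,f'\rangle|^2\le\delta^{|t|}$ for $f,f'$ in the unit ball of $\H$. Summing over an orthonormal basis of $\F$, we get
\[
\mathbb E\,\|V^*\pi(x_i)u(y,t)V\|^2\le(\dim\F)^2\,\delta^{|t|}.
\]
Let $Y_0$ be the set of those $y$ for which
\begin{equation}\label{e:good}
\|V^*\pi(x_i)u(y,t)V\|\le(4m)^{-|t|}\quad\mbox{whenever }i\le d\mbox{ and }k<|t|\le2K.
\end{equation}
By Markov's inequality and (\ref{e:choices}),
\[
\mathbb P(y\notin Y_0)\le d(\dim\F)^2\sum_{l>k}(2m)^l(4m)^{2l}\delta^l\le\eps.
\]
We may therefore fix labels for which $n:=|Y_0|\ge(1-\eps)|Y|$.

\emph{Step 3: a completely positive map on $\ost$.}
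The formula $U_t=\sum_ye_{y,yt}\otimes u(y,t)$ defines a unitary representation of $\mathbb F_m$ on $\ell^2(Y)\otimes\H$ that commutes with $1\otimes\pi$. Let $\tilde V$ be the inclusion of $\ell^2(Y_0)\otimes\F$ in this space. For $x\in\ost$, put
\[
C_t(x)=\tilde V^*(1\otimes\pi(x))U_t\tilde V\in M_n(\B(\F)).
\]
Then $\|C_t(x_i)\|\le1$ for all $t$. By (\ref{e:good}), $\|C_t(x_i)\|\le(4m)^{-|t|}$ when $k<|t|\le2K$. Let $\Delta_t$ be the operator on $\ell^2(G)$ of multiplication by $g\mapsto\langle f_g,f_{g\bar t}\rangle$, so that $\|\Delta_t\|\le1$ and $\|1-\Delta_t\|\le\eta|t|$. Define
\[
\phi(x)=\sum_{|t|\le k}C_t(x)\otimes\rho(\bar t)\otimes w_t,
\qquad
\psi(x)=\sum_{|t|\le2K}C_t(x)\otimes\Delta_t\rho(\bar t)\otimes w_t.
\]
The map $\phi$ is $*$-preserving and takes its values in $M_n(\B(\F))\otimes\N$. By (\ref{e:choices}), $\|\phi(x_i)-\psi(x_i)\|\le c\gamma$ for all $i$.

The map $\psi$ need not take its values in that algebra, but it is completely positive. To see this, for $o,g\in G$ put
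\[
Z(o,g)=f_g(o)\,U_s\tilde V\otimes w_s\quad\mbox{if }g=o\bar s\mbox{ with }|s|\le K,
\]
and $Z(o,g)=0$ if there is no such $s$. If $g=o\bar s$ and $h=o\bar s'$ with $|s|,|s'|\le K$, then $s^{-1}s'$ is the unique $t$ with $|t|\le2K$ and $h=g\bar t$. In particular, it does not depend on $o$. Hence the $(g,h)$-entry of $\psi(x)$, regarded as a matrix indexed by $G$, is
\[
\sum_{o\in G}Z(o,g)^*\,(1\otimes\pi(x)\otimes1)\,Z(o,h),
\]
and complete positivity follows.

Lemma \ref{perturb} now shows that $\phi+\gamma\vartheta(\cdot)1$ is completely positive. Therefore
\[
\phi'=(1+2\gamma)^{-1}\bigl(\phi+2\gamma\vartheta(\cdot)1\bigr):\ost\to M_n(\B(\F))\otimes\N
\]
is completely positive, and $h=\phi'(1)$ is invertible. Since $\{t:|t|\le k\}$ injects into $Y$, we have, for $y\in Y_0$,
\begin{equation}\label{e:diag}
\phi'(x)_{y,y}=(1+2\gamma)^{-1}\bigl(V^*\pi(x)V+2\gamma\vartheta(x)1\bigr)\otimes1,\qquad h_{y,y}=1.
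\end{equation}
If also $yt_j\in Y_0$, then
\begin{equation}\label{e:off}
h_{y,yt_j}=(1+2\gamma)^{-1}\,V^*u_{i(y,j)}V\otimes v_{t_j}.
\end{equation}

\emph{Step 4: the coupling.}
Apply the finite extension property to $h^{-1/2}\phi'(\cdot)h^{-1/2}$, and multiply the result on both sides by $h^{1/2}$. This gives a completely positive map $\Phi:\A\to M_n(\B(\F))\otimes\N$ with $\Phi(1)=h$. Because $h_{y,y}=1$,
\[
\|\Phi(x)_{y,y}-\phi'(x)_{y,y}\|\le\gamma\|x\|\quad\mbox{for }x\in\osr.
\]
By (\ref{e:diag}), the ucp map $\Psi_y=(\mathrm{id}\otimes\tau)(\Phi(\cdot)_{y,y})$ is within $5\gamma$ of $V^*\pi(\cdot)V$ on $\osr$. It therefore satisfies (\ref{e:force}).

Let $\N$ act on $L^2(\N)$, and let $\Phi(a)=W^*aW$ be the minimal Stinespring dilation, on a Hilbert space $\K$. The right action of $\N$ lifts to a normal right action on $\K$ that commutes with $\A$ and is intertwined by $W$ \cite[Theorem 1.3.1]{arveson1}. For $y\in Y_0$ and a unit vector $f\in\F$, put
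\[
\zeta_y(f)=W(\delta_y\otimes f\otimes\hat1).
\]
As $h_{y,y}=1$, this is a unit vector, and it induces $\tau$ on $\N$.

Suppose that $y$ and $yt_j$ belong to $Y_0$, and let $i=i(y,j)$. From (\ref{e:force}) for $\Psi_y$, and from (\ref{e:off}),
\[
\re\langle a_i\zeta_y(\xi),\zeta_y(u_i\xi)\rangle>1-\eps,
\qquad
\langle\zeta_{yt_j}(\xi),\zeta_y(u_i\xi)v_{t_j}\rangle=\frac1{1+2\gamma}>1-\eps.
\]
Thus $a_i^*\zeta_y(u_i\xi)$ is within $\sqrt{2\eps}$ of $\zeta_y(\xi)$, and $\zeta_{yt_j}(\xi)$ is within $\sqrt{2\eps}$ of $\zeta_y(u_i\xi)v_{t_j}$. Consequently,
\[
\|a_i^*\zeta_{yt_j}(\xi)-\zeta_y(\xi)v_{t_j}\|^2\le8\eps.
\]

The space $\K^n$, with the vector $\zeta=n^{-1/2}(\zeta_y(\xi))_{y\in Y_0}$, is an $(M_n(\A),\N)$-coupling. The element
\[
b_j=\sum_{y\,:\,y,\,yt_j\in Y_0}e_{y,yt_j}\otimes a_{i(y,j)}^*
\]
is a contraction in $M_n(\A)$. At most $\eps|Y|\le2\eps n$ points $y\in Y_0$ have $yt_j\notin Y_0$. Hence $\|b_j\zeta-\zeta v_{t_j}\|^2\le8\eps+2\eps<16\eps$.
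\end{proof}

\begin{proof}[Proof of Theorem \ref{injectivity}]
Suppose that some representation with the unique extension property generates a non-injective von Neumann algebra. By Theorem \ref{lit}, there is a tracial von Neumann algebra $\PP$, generated by unitaries $z_1,\dots,z_p$, that is not QWEP. Fix $q\ge p$ large enough for Theorem \ref{groups}, and let $m=3q$. Define $w_{t_{q+j}}=z_j$ for $j\le p$, and let $w$ send all other generators to $1$.

Given $\eps$, let $\eta$ be as in Proposition \ref{transfer}; we may assume $\eta\le\eps$. Take $G$ from Theorem \ref{groups}, and consider the coupling provided by the proposition. For $j\le q$ we have $v_{t_j}=\rho(g_j)\otimes1$. Apply (\ref{e:rigid}) to the representation $g\mapsto\sigma(\rho(g)\otimes1)$, with $\sigma$ as in Lemma \ref{fidelity}. The two inequalities of that lemma give
\[
\dft(\rho(g_j)^*\otimes1)\le32\eps^{1/4}+\eps\quad\mbox{for all }j\le m.
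\]
Since $1\otimes z_j=(\rho(g_{q+j})^*\otimes1)\,v_{t_{q+j}}$, it follows that
\[
\dft(1\otimes z_j)\le32\eps^{1/4}+\eps+4\sqrt\eps\quad\mbox{for all }j\le p.
\]

Let $\eps\to0$. Using (\ref{e:theta}) and the trace-preserving expectation of $\N$ onto $\PP$, we obtain ucp maps $\Theta_\nu:M_{n_\nu}(\A)\to\PP$ and contractions $b_{j,\nu}$ with $\|\Theta_\nu(b_{j,\nu})-z_j\|_2\to0$. The algebra $\D=\prod_\nu M_{n_\nu}(\A)$ is QWEP. The point-weak* limit of the $\Theta_\nu$ along a free ultrafilter is a ucp map $\Theta:\D\to\PP$ that sends the contraction $b_j=(b_{j,\nu})_\nu$ to the unitary $z_j$.

Hence each $b_j$ lies in the multiplicative domain of $\Theta$, and $\Theta$ restricts to a $*$-homomorphism onto $\cstar(z_1,\dots,z_p)$. By the Kaplansky density theorem and Theorem \ref{lit}(2), $\PP$ is QWEP, which is a contradiction.

Lastly, if $\oss\subseteq\B(\H)$ is finite-dimensional and has the DCEP, then this inclusion has the finite extension property, with $\ost=\oss$, by Lemma \ref{dcep}.
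\end{proof}

\section{Applications to Operator Systems and C$^*$-Algebras}\label{S:app}

\subsection{Hyperrigid operator systems}

\begin{proof}[Proof of Theorem \ref{main}]
Statements (3) and (4) are equivalent for every operator system \cite{kavruk}, and (3) implies (2).

Assume (1), and let $\A=\cstare(\oss)$. Theorem \ref{injectivity}, applied to the universal representation, shows that $\A^{**}$ is injective. Hence $\A$ is nuclear, and $\A\omin\ost=\A\oc\ost$ for every operator system $\ost$ \cite{kptt1}. Let $\phi$ and $\psi$ be ucp maps on $\oss$ and $\ost$ with commuting ranges. By Lemma \ref{dcep}, $\phi$ extends to a ucp map $\Phi:\A\to\phi(\oss)''$, whose range still commutes with that of $\psi$. The product $\Phi\cdot\psi$ is completely positive on $\A\omin\ost$, so $\phi\cdot\psi$ is completely positive on $\oss\omin\ost$. This proves (3).

Assume (2), and let $\oss\subseteq\B(\H)$. Being finitely generated, $\oss''$ is a direct product of von Neumann algebras with separable preduals. It is enough to extend the map $\phi$ from $\oss$ to one such summand $\N$ to a ucp map $\B(\H)\to\N$. Represent $\N$ on a separable Hilbert space $\K$ with properly infinite commutant. Then $\N'$ is singly generated \cite{wogen}, and so it is generated by two unitaries. They define a ucp map $\psi:\oss_2\to\N'$. By (2) and Arveson's theorem, $\phi\cdot\psi$ extends to a ucp map $\Xi:\B(\H)\omin\cstar(\mathbb F_2)\to\B(\K)$. The generators of $\mathbb F_2$ lie in the multiplicative domain of $\Xi$. Hence $a\mapsto\Xi(a\otimes1)$ takes its values in $\N$, which proves (1).
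\end{proof}

\begin{corollary}
Let $\Sigma$ be a finite symmetric generating set of a group $\Gamma$, with $e\in\Sigma$. If the span of $\Sigma$ in the full or in the reduced C$^*$-algebra of $\Gamma$ has the DCEP, then $\Gamma$ is amenable.
\end{corollary}

\begin{proof}
The span is generated by unitaries, so the regular representation has the unique extension property. By Theorem \ref{injectivity}, the group von Neumann algebra is injective.
\end{proof}

\subsection{Nuclear C$^*$-algebras}

\begin{proof}[Proof of Theorem \ref{algebras}]
Matrix algebras have the DCEP, so (1) implies (2).

Assume (2). We show that every unital inclusion $\A\subseteq\B$ has the finite extension property. Given $\osr$ and $\eps$, choose ucp maps $\alpha:\A\to\oss_\lambda$ and $\beta:\oss_\lambda\to\A$ such that $\beta\circ\alpha$ is within $\eps$ of the identity on $\osr$. Let $\ost=\osr+\beta(\oss_\lambda)$, and assume $\oss_\lambda\subseteq\B(\K)$. If $\phi:\ost\to\N$ is ucp, then $\phi\circ\beta$ extends to a ucp map $\B(\K)\to\N$, by Lemma \ref{dcep}. Also $\alpha$ extends to a ucp map $\B\to\B(\K)$. The composition of these two extensions is within $\eps$ of $\phi$ on $\osr$.

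Taking $\B=\A$, we see that (1) implies (3). If (2) holds, apply Theorem \ref{injectivity} to an inclusion $\A\subseteq\B(\H)$; if (3) holds, apply it to $\A\subseteq\A$. In both cases the operator system is the C$^*$-algebra $\A$ itself, so every representation has the unique extension property. Thus $\A^{**}$ is injective, and (1) holds.
\end{proof}

The next proposition explains the relationship with \cite{vnday}. Its proof is the familiar extension argument for positive definite functions on a ball in a free group \cite{bt}.

\begin{proposition}\label{lp}
A separable unital C$^*$-algebra $\A$ with the lifting property has the finite extension property.
\end{proposition}

\begin{proof}
Let $Q:\cstar(\mathbb F_\infty)\to\A$ be a quotient map, with a ucp right inverse $\lambda$. Given $\osr$ and $\eps$, choose a ball $B$ in some $\mathbb F_m\subseteq\mathbb F_\infty$ such that $\lambda(x)$ is within $\eps\|x\|/2$ of $\mathrm{span}\,B$ for every $x\in\osr$. Let $\ost=\osr+Q(\mathrm{span}\,B^{-1}B)$.

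If $\phi:\ost\to\N$ is ucp, then the matrix $[\phi(Q(s^{-1}t))]_{s,t\in B}$ is positive. It thus equals $[X_s^*X_t]$, for some columns $X_s$ over $\N$ of length $|B|$. For each $j\le m$, polar decomposition gives a partial isometry in $M_{|B|}(\N)$ that sends $X_s$ to $X_{t_js}$ whenever $s,t_js\in B$. Extend these partial isometries to unitaries in $M_{2|B|}(\N)$, padding the columns with zeros, and send the remaining generators to $1$. The resulting representation $\pi$ of $\mathbb F_\infty$ satisfies $\pi(s)X_e=X_s$ for $s\in B$. Hence $X_e^*\pi(\cdot)X_e$ agrees with $\phi\circ Q$ on $\mathrm{span}\,B$, and the ucp map $X_e^*\pi(\lambda(\cdot))X_e$ is within $\eps$ of $\phi$ on $\osr$.
\end{proof}

\subsection{Toeplitz matrices}

Whether $C(S^1)^{(n)}$ itself satisfies the conditions of Theorem \ref{main} is left open in \cite{farenick} for $n>2$, and a partial result is given in \cite{farenick2}. The answer follows quickly from classical factorisation theory, and is recorded only for completeness.

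\begin{proposition}
The operator system $C(S^1)^{(n)}$ has the DCEP for every $n$.
\end{proposition}

\begin{proof}
As $M_n(\mathbb C)$ is injective, it suffices to extend each ucp map $\phi:C(S^1)^{(n)}\to\N$ to a ucp map $M_n(\mathbb C)\to\N$. Let $r_k=\sum_{i-j=k}e_{ij}$, with indices running from $0$ to $n-1$. The function $f(z)=\sum_k\phi(r_k)z^{-k}$ is positive on $S^1$. By Rosenblum's theorem \cite{rosenblum}, $f=H^*H$ for an outer polynomial $H(z)=\sum_{j<n}b_jz^j$. The outer factor is unique up to a constant isometric factor on the left, so the products $b_i^*b_j$ are determined by $f$. They are therefore fixed under conjugation by the unitaries of $\N'$, and so they lie in $\N$. The map $e_{ij}\mapsto b_i^*b_j$ is the required extension.
\end{proof}

\section{Conclusion}\label{S:end}

The extension theorem for positive block Toeplitz matrices has analogues in nuclear C$^*$-algebras and in the full C$^*$-algebras of free groups. By Theorem \ref{algebras}, it has no analogue, even an approximate one, in any non-nuclear QWEP algebra. In particular, although $\B(\ell^2)$ has the DCEP, it is not the closure of a directed union of finite-dimensional operator subsystems with the DCEP.

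Two questions remain. The first is whether every finite-dimensional operator system $\oss$ with the DCEP is C$^*$-nuclear. The proof of Theorem \ref{main} shows that this is so whenever $\cstare(\oss)$ is nuclear, and Theorem \ref{injectivity} controls the representations with the unique extension property. A counterexample would thus have non-injective representations of its C$^*$-envelope, none of which has that property. The property is used only to obtain (\ref{e:force}), and I do not know a substitute for it there. The second question is whether, for separable C$^*$-algebras, the finite extension property is strictly weaker than the lifting property.

\end{document}
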